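# A short proof of Hölder continuity for Trudinger's equation with a doubling measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuusi, Siljander and Urbano proved that nonnegative weak solutions of $\partial_t(u^{p-1})=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, $p\ge2$, are locally Hölder continuous when the underlying measure is doubling and supports a $(1,p)$-Poincaré inequality. We prove this with one energy inequality, one De Giorgi iteration, and one application of the Poincaré inequality on a single time slice. The argument does not distinguish between solutions near zero and away from zero. It uses neither a Harnack inequality nor expansion of positivity. It also proves local boundedness and covers sign-changing solutions.

## 1. Introduction

### The theorem

Let $2\le p<\infty$. Let $\mu$ be a Borel measure on $\mathbb R^d$, and write $\langle f\rangle_B$ for the $\mu$-average of $f$ over $B$. We assume that, for all balls $B=B(x,r)$ and all $f\in H^{1,p}_{\rm loc}(\mathbb R^d;\mu)$,

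$$0<\mu(2B)\le D_0\,\mu(B)<\infty, \tag{D}$$

$$\big\langle|f-\langle f\rangle_B|\big\rangle_B\le P_0\,r\,\big\langle|\nabla f|^p\big\rangle_{\tau B}^{1/p}. \tag{P}$$

Here $\tau\ge1$, and $H^{1,p}$ is the completion of the smooth functions in the Sobolev norm.

Let $\Omega\subset\mathbb R^d$ be open, let $I$ be an open interval, and put $\beta(u)=|u|^{p-2}u$. We call $u\in L^p_{\rm loc}(I;H^{1,p}_{\rm loc}(\Omega;\mu))$ a *solution* if

$$\iint\big(A\cdot\nabla\phi-\beta(u)\,\partial_t\phi\big)\,d\mu\,dt=0\qquad\text{for all }\phi\in C_0^\infty(\Omega\times I), \tag{1}$$

where $A$ is a measurable vector field with

$$A\cdot\nabla u\ge\Lambda^{-1}|\nabla u|^p,\qquad |A|\le\Lambda|\nabla u|^{p-1}. \tag{2}$$

The *data* are $p,D_0,P_0,\tau,\Lambda$. Write $Q_r(x_0,t_0)=B(x_0,r)\times(t_0-r^p,t_0)$.

**Theorem.** *Every solution has a locally Hölder continuous representative. More precisely, there are $\alpha,c_0\in(0,1)$ and $C<\infty$, depending only on the data, such that whenever $Q_R(x_0,t_0)\Subset\Omega\times I$ and $0<r\le c_0R$,*

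$$\operatorname*{ess\,osc}_{Q_r(x_0,t_0)}u\le C\Big(\frac rR\Big)^{\alpha}\left(\frac1{R^p}\int_{t_0-R^p}^{t_0}\big\langle|u|^p\big\rangle_{B(x_0,R)}\,dt\right)^{1/p}. \tag{3}$$

The main theorem of Kuusi, Siljander and Urbano [KSU] is the case $u\ge0$, $A=|\nabla u|^{p-2}\nabla u$.

### Previous proofs

Harnack's inequality for this equation is due to Trudinger [T], and to Kinnunen and Kuusi [KK] under (D) and (P). It does not directly give continuity, because constants cannot be added to solutions.

The proof in [KSU] therefore treats two regimes. When the infimum of $u$ is small compared with its oscillation, it uses Harnack's inequality. Otherwise it runs DiBenedetto's two alternatives [DB], using a logarithmic energy inequality, the annular decay of $\mu$, and the Keith–Zhong theorem [KZ]. Local boundedness is imported from [KK]. The range $1<p<2$ is treated in [KLSU].

The simplest later proofs that I know are written for Lebesgue measure.

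- Bögelein, Duzaar and Liao [BDL] treat signed solutions for all $p>1$. Near zero they replace Harnack's inequality by expansion of positivity. Away from zero they use the theory of the parabolic $p$-Laplacian.
- Bögelein, Duzaar, Liao and Schätzler [BDLS] give two proofs for a neighbouring family of equations, and note that they adapt to (1). Both avoid logarithmic energy inequalities. The simpler one invokes the expansion of positivity for the degenerate $p$-Laplacian [DGV], in the spirit of [GSV] and [L]. The other adapts DiBenedetto's argument and uses only energy estimates.

These proofs retain the two regimes. The recent paper [CHKL, §1.3] describes this division as the common strategy in the literature on doubly nonlinear equations.

### What is new

At unit spatial scale, a band of values of height $h$ at level $k$ has the natural time scale $(1+|k|/h)^{p-2}$. Our proof rests on two observations.

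1. **One time slice suffices (Lemma 2).** Smallness of a truncation in $L^p$ at a single time gives a pointwise bound at later times. This takes just one De Giorgi iteration, in which the time cutoffs are switched on only after a fixed number of steps. The same lemma gives local boundedness.

2. **The two ends of the range can share one time scale (Lemma 3).** We place a band at each end of the range of $u$, choosing the two heights so that the time scales match. The Poincaré inequality shows that at some time one of the bands is almost empty. Lemma 2 then applies to that band, whichever it is.

This removes the two regimes. It also removes the separate lemmas that propagate and shrink level sets. We use no Harnack inequality, expansion of positivity, annular decay or self-improvement of (P). No result about parabolic equations is quoted. The method needs $p\ge2$, which is the range of [KSU].

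Several ingredients are classical. The iteration is De Giorgi's [DG], and intrinsic cylinders are DiBenedetto's [DB]. Lemma 1 is the standard energy inequality [KSU, BDL], which we prove by the convexity argument of Alt and Luckhaus [AL]. Time-independent cutoffs are commonly used when a *pointwise* initial bound is known, as in [BDLS, Lemma 3.2]. Applying the Poincaré inequality to a logarithm of the solution is Moser's idea [M]. In the elliptic setting, DiBenedetto and Gianazza [DBG] and Klaus and Liao [KL] control that logarithm by energy inequalities for truncations, as we do here.

## 2. Conventions

We use the elementary calculus of $H^{1,p}$: the gradient is well defined, the product rule holds, and $\nabla(f-k)_+=\mathbf 1_{\{f>k\}}\nabla f$. See [FHK] and [HKM, Chapter 1].

The only other result we quote is the Sobolev inequality implied by (D) and (P); see [HK, Theorem 5.1] and [KS]. There are $\kappa\in(p,\infty)$ and $C$, depending only on the data, such that

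$$\big\langle|f|^\kappa\big\rangle_B^{1/\kappa}\le Cr\,\big\langle|\nabla f|^p\big\rangle_B^{1/p}\qquad\text{for }B=B(x,r),\ f\in H^{1,p}_0(B;\mu). \tag{S}$$

The letters $c,C$ denote positive constants depending only on the data, and $B_r=B(0,r)$. Spatial integrals are taken with respect to $\mu$, and space-time integrals with respect to $d\mu\,dt$.

If $u$ is a solution and $a\ne0$, then $a\,u(x_0+rx,t_0+r^pt)$ is a solution with the same data, for the measure $E\mapsto\mu(x_0+rE)/\mu(B(x_0,r))$. In particular, $-u$ is a solution. **When working at unit scale we always normalize $\mu(B_1)=1$.** With $\gamma=1-p/\kappa\in(0,1)$, Hölder's inequality and (S) then give

$$\int_E|f|^p\le C\mu(E)^\gamma\int_{B_1}|\nabla f|^p\qquad\text{for }E\subset B_1,\ f\in H_0^{1,p}(B_1;\mu). \tag{4}$$

We do not assume continuity in time. Call $t\in I$ *regular* if $u(t)\in H^{1,p}_{\rm loc}(\Omega;\mu)$ and

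$$\lim_{\ell\downarrow0}\frac1\ell\int_{t-\ell}^{t+\ell}\|u(t')-u(t)\|_{L^p(K;\mu)}^p\,dt'=0$$

for every compact $K\subset\Omega$. By Lebesgue's differentiation theorem, almost every time is regular.

## 3. The energy inequality

**Lemma 1.** *Let $u$ be a solution, let $k\in\mathbb R$, and put*

$$v=(u-k)_+,\qquad g=(|k|+v)^{p-2}v^2 .$$

*Let $\zeta(x,t)$ be smooth, with $0\le\zeta\le1$, and vanish for $x$ outside a compact subset of $\Omega$. Then, for regular times $t_1<t_2$,*

$$\int (g\zeta^p)(t_2)+\int_{t_1}^{t_2}\!\!\int|\nabla(v\zeta)|^p\le C\int (g\zeta^p)(t_1)+C\int_{t_1}^{t_2}\!\!\int\big(v^p|\nabla\zeta|^p+g\,|\partial_t\zeta|\big).$$

*Proof.* Let $G(a)=\int_k^a(\xi-k)_+\beta'(\xi)\,d\xi$. Then

$$G(u)=(p-1)\,v^2\int_0^1|k+\xi v|^{p-2}\xi\,d\xi .$$

As a function of $(k,v)\neq(0,0)$, the last integral is continuous, positive and homogeneous of degree $p-2$. Hence $cg\le G(u)\le Cg$. Since $(\xi-k)_+$ is nondecreasing in $\xi$, we also have

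$$G(a)-G(b)\le(a-k)_+\big(\beta(a)-\beta(b)\big)\qquad\text{for all }a,b\in\mathbb R. \tag{5}$$

For $\phi\in C_0^\infty(\Omega\times I)$ and small $\ell>0$, test (1) with $\phi_\ell(t)=\ell^{-1}\int_t^{t+\ell}\phi(t')\,dt'$. This gives

$$\iint\frac{\beta(u(t))-\beta(u(t-\ell))}{\ell}\,\phi+\iint A\cdot(\nabla\phi)_\ell=0 .$$

Both $\beta(u)$ and $A$ lie in $L^{p/(p-1)}_{\rm loc}$. By density we may therefore take $\phi=v\psi$, where $\psi=\zeta^p\chi(t)$ and $\chi\ge0$ is Lipschitz with compact support in $I$. Apply (5), move the difference quotient onto $\psi$, and let $\ell\to0$. The result is

$$\iint A\cdot\nabla(v\psi)\le\iint G(u)\,\partial_t\psi .$$

Since $|G'(a)|\le C(|a|+|k|)^{p-1}$, regular times are Lebesgue points of $t\mapsto\int G(u)\zeta^p$. Letting $\chi$ tend to $\mathbf 1_{(t_1,t_2)}$ through the usual piecewise linear functions, we obtain

$$\Big[\int G(u)\zeta^p\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int A\cdot\nabla(v\zeta^p)\le p\int_{t_1}^{t_2}\!\!\int G(u)|\partial_t\zeta| .$$

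Finally, (2) and Young's inequality give $A\cdot\nabla(v\zeta^p)\ge c|\nabla(v\zeta)|^p-Cv^p|\nabla\zeta|^p$. ∎

## 4. From one time slice to a pointwise bound

**Lemma 2.** *There are $\eta,\delta\in(0,1)$, depending only on the data, with the following property. Let $k\in\mathbb R$, $h>0$ and $\lambda\ge1$ satisfy*

$$\lambda/2\le1+|k|/h\le2\lambda, \tag{6}$$

*and put $T=\eta\lambda^{p-2}$. Let $u$ be a solution with $B_1\times(-T,0)\Subset\Omega\times I$, and put $z=(u-k)_+/h$. Suppose that*

$$\int_{-T}^0\int_{B_1}z^p\le T\qquad\text{and}\qquad\int_{B_1}z(s)^p\le\delta \tag{7}$$

*for some regular time $s\in(-T,-T/2)$. Then $z\le1/2$ a.e. in $B_{1/2}\times(-T/4,0)$.*

The first condition in (7) is automatic when $z\le1$.

*Proof.* Dividing $u$ and $k$ by $h$, we may assume $h=1$. Put $\theta=\lambda^{p-2}$, and let $N$ be the least integer with $2^{-N}\le\eta/8$. We choose $\eta$ and $\delta$ at the end. No constant $c$ or $C$ in this proof depends on $\eta$, $\delta$ or $N$.

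**Levels and cutoffs.** For $n\ge0$ put

$$k_n=k+\tfrac12-2^{-n-2},\qquad r_n=\tfrac12+2^{-n-1}.$$

Let $s_0=\dots=s_N=s$, and let $s_{n+1}=s_n+2^{-n}\theta$ for $n\ge N$. Then $s_n\le s+2^{1-N}\theta<-T/4$ for all $n$. Define

$$E_n=\big(B_{r_n}\times(s_n,0)\big)\cap\{u>k_n\},\qquad Y_n=\frac1\theta\iint_{E_n}z^p .$$

By (7), $Y_0\le\eta$. Each $E_n$ contains the part of $B_{1/2}\times(-T/4,0)$ where $z>1/2$. It is therefore enough to prove that $Y_n\to0$.

Choose smooth cutoffs $0\le\zeta_n\le1$, with compact spatial support in $B_{r_n}$ and equal to $1$ on $B_{r_{n+1}}\times(s_{n+1},0)$, such that

$$|\nabla\zeta_n|\le C2^n,\qquad|\partial_t\zeta_n|\le C2^n/\theta .$$

For $n<N$, take $\zeta_n$ independent of time and put $\delta_n=\delta$. For $n\ge N$, take $\zeta_n=0$ for $t\le s_n$ and put $\delta_n=0$.

**The recursion.** Let $v_n,g_n$ be the functions of Lemma 1 for the level $k_n$. Where $u>k_n$ we have $z>1/4$, so (6) gives $|k_n|+v_n\le|k|+z\le9\lambda z$. Thus

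$$v_n\le z,\qquad g_n\le C\theta z^p. \tag{8}$$

Where $u>k_{n+1}$ we have $v_n>2^{-n-3}$, and hence $\lambda\le2|k_n|+3\le2^{n+5}(|k_n|+v_n)$. Since also $z\le v_n+\frac12$, it follows that

$$z\le2^{n+3}v_n,\qquad g_n\ge c\,2^{-np}\theta\qquad\text{on }E_{n+1}. \tag{9}$$

Apply Lemma 1 with the cutoff $\zeta_n$ and initial time $s$. By (7) and (8),

$$\operatorname*{ess\,sup}_{s<t<0}\int (g_n\zeta_n^p)(t)+\int_s^0\!\!\int|\nabla(v_n\zeta_n)|^p\le C2^{np}\theta\,(Y_n+\delta_n). \tag{10}$$

Since $\zeta_n=1$ on $E_{n+1}$, (9) and (10) show that almost every time slice of $E_{n+1}$ has measure at most $C4^{np}(Y_n+\delta_n)$. Now use (9), then (4) on each slice, then (10):

$$
\begin{aligned}
Y_{n+1}&\le\frac{C2^{np}}\theta\iint_{E_{n+1}}(v_n\zeta_n)^p\\
&\le\frac{C2^{np}}{\theta}\big(4^{np}(Y_n+\delta_n)\big)^\gamma\int_s^0\!\!\int|\nabla(v_n\zeta_n)|^p\\
&\le C_*16^{np}(Y_n+\delta_n)^{1+\gamma}.
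\end{aligned}
$$

Here $C_*$ depends only on the data.

**Choice of constants.** Let $q=16^{-p/\gamma}$. Choose $\eta\in(0,1)$ with $C_*2^{1+\gamma}\eta^\gamma\le q$. This fixes $N$. Put $\delta=\eta q^N$, so that $\delta_n\le\eta q^n$ for every $n$. If $Y_n\le\eta q^n$, then

$$Y_{n+1}\le C_*16^{np}(2\eta q^n)^{1+\gamma}=C_*2^{1+\gamma}\eta^\gamma\cdot\eta q^n\le\eta q^{n+1}.$$

Since $Y_0\le\eta$, induction gives $Y_n\to0$. ∎

From now on $\eta$ and $\delta$ are fixed, and constants may depend on them.

## 5. Reduction of the oscillation

Put $\rho=1/(4\tau)$. Given $\varepsilon>0$ and an interval $J=[m,M]$ of length $|J|>0$, define

$$\lambda(J)=1+\frac{\min\{|m|,|M|\}}{\varepsilon|J|},\qquad Q(r,J)=B_{2\tau r}\times\big(-\eta\,\lambda(J)^{p-2}r^p,\,0\big).$$

**Lemma 3.** *There is $\varepsilon\in(0,1/4]$, depending only on the data, with the following property. Let $u$ be a solution with $u\in J$ a.e. in $Q(r,J)\Subset\Omega\times I$. Then there is a closed interval $J'\subset J$ with $|J'|=(1-\varepsilon/4)|J|$ such that*

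$$Q(\rho r,J')\subset Q(r,J)\qquad\text{and}\qquad u\in J'\ \text{ a.e. in }Q(\rho r,J').$$

*Proof.* Let $\varepsilon=2^{-L-1}$, where the integer $L\ge1$ is chosen in Step 1. The constants $C$ do not depend on $L$.

Multiplying $J$ by a nonzero number does not change $\lambda(J)$. By scaling, and replacing $u$ by $-u$ if necessary, we may thus assume $r=1$, $M-m=1$ and $m+M\ge0$. Then

$$M\ge|m|,\qquad M\ge\tfrac12,\qquad\lambda:=\lambda(J)=1+|m|/\varepsilon .$$

Put $T=\eta\lambda^{p-2}$.

**Step 1: a good time slice.** For $1\le j\le L$, apply Lemma 1 to $-u$ at the level $k=-m-2^{-j}$. The truncation is $v_j=(m+2^{-j}-u)_+$. In $Q(1,J)$ we have

$$v_j\le2^{-j},\qquad|k|+v_j\le|m|+2\cdot2^{-j}\le2\lambda\,2^{-j},$$

and so $g\le(2\lambda)^{p-2}2^{-jp}\le CT2^{-jp}$. Take a time-independent cutoff that equals $1$ on $B_\tau$ and is supported in $B_{2\tau}$. Let $t_1\downarrow-T$ and $t_2\uparrow0$. Since $\mu(B_{2\tau})\le C$ by (D), we get

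$$\int_{-T}^0\int_{B_\tau}|\nabla v_j|^p\le CT2^{-jp}. \tag{11}$$

Consider the piecewise linear logarithm

$$w=\sum_{j=1}^L\min\{2^{j+1}v_j,\,1\}.$$

It equals $L$ where $u\le m+\varepsilon$, and it vanishes where $u\ge m+\frac12$. The gradient of the $j$-th term vanishes a.e. outside $\{2^{-j-1}<u-m<2^{-j}\}$, and these sets are disjoint. Hence (11) gives

$$\int_{-T}^0\int_{B_\tau}|\nabla w|^p\le CTL .$$

So there is a regular time $s\in(-T,-T/2)$ at which $u(s)\in J$ a.e. in $B_1$ and $\int_{B_\tau}|\nabla w(s)|^p\le CL$. Writing $\bar w=\langle w(s)\rangle_{B_1}$, we obtain from (P)

$$\int_{B_1}|w(s)-\bar w|\le CL^{1/p}.$$

One of the numbers $0$ and $L$ is at distance at least $L/2$ from $\bar w$. The subset of $B_1$ where $w(s)$ takes that value has measure at most $2CL^{1/p-1}$. Fix $L$, depending only on the data, so that this is at most $\delta$. Then at least one of the following holds:

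$$\mu\big(B_1\cap\{u(s)\le m+\varepsilon\}\big)\le\delta, \tag{12}$$

$$\mu\big(B_1\cap\{u(s)\ge M-\tfrac12\}\big)\le\delta. \tag{13}$$

**Step 2: applying Lemma 2.** Put $Q'=B_{1/2}\times(-T/4,0)$.

If (12) holds, apply Lemma 2 to $-u$ with $h=\varepsilon$ and $k=-m-\varepsilon$. The numbers $1+|k|/h$ and $\lambda$ are both at least $1$ and differ by at most $1$, so (6) holds. Moreover $z\le\mathbf 1_{\{u\le m+\varepsilon\}}$, so (7) holds. Hence $u\ge m+\varepsilon/2$ a.e. in $Q'$.

If (13) holds, apply Lemma 2 to $u$ with

$$h=\frac M{1+\lambda},\qquad k=M-h=\lambda h .$$

Then $1+|k|/h=1+\lambda$, so (6) holds. Also $\varepsilon/2\le h\le1/2$, because

$$\varepsilon(1+\lambda)=2\varepsilon+|m|\le2M\le2+2|m|\le1+\lambda .$$

Thus $z\le\mathbf 1_{\{u\ge M-1/2\}}$, and (7) holds. Hence $u\le M-h/2\le M-\varepsilon/4$ a.e. in $Q'$.

In both cases $u\in J'$ a.e. in $Q'$, where $J'$ is obtained from $J$ by moving one endpoint inward by $\varepsilon/4$. Since $|J'|\ge1/2$,

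$$\lambda(J')\le1+\frac{2(|m|+\varepsilon/4)}\varepsilon\le2\lambda .$$

Finally, $2\tau\rho=1/2$ and $2^{p-2}\rho^p\le1/4$. Therefore $Q(\rho,J')\subset Q'\subset Q(1,J)$. ∎

## 6. Proof of the theorem

By scaling, assume $(x_0,t_0)=(0,0)$ and $R=1$, and write $Q_r=Q_r(0,0)$. Put

$$H=\Big(\frac2{\eta\delta}\iint_{Q_1}|u|^p\Big)^{1/p}.$$

If $H=0$, then (3) is trivial, so assume $H>0$.

**Boundedness.** Apply Lemma 2 to $\pm u$ with $k=0$, $h=H$ and $\lambda=1$, so that $T=\eta$. We have $\int_{-T}^0\int_{B_1}z^p\le\delta T/2$. This gives the first condition in (7). Averaging over $(-T,-T/2)$ gives a regular time satisfying the second. Therefore

$$u\in J_0:=[-H/2,H/2]\qquad\text{a.e. in }B_{1/2}\times(-\eta/4,0).$$

This cylinder contains $Q(r_0,J_0)$ for $r_0=\rho/\lambda(J_0)$. Since $\lambda(J_0)=1+1/(2\varepsilon)$, the radius $r_0$ depends only on the data.

**Decay.** Let $\sigma=1-\varepsilon/4$. Repeated use of Lemma 3 gives intervals $J_n$ of length $\sigma^nH$ with $u\in J_n$ a.e. in $Q(\rho^nr_0,J_n)$. Since $\lambda(J_n)\ge1$ and $p\ge2$, this cylinder contains $Q_{c_0\rho^n}$, where $c_0=\eta r_0$. Hence

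$$\operatorname*{ess\,osc}_{Q_{c_0\rho^n}}u\le\sigma^nH\qquad\text{for all }n\ge0 .$$

Given $0<r\le c_0$, choose $n$ with $c_0\rho^{n+1}<r\le c_0\rho^n$. This yields (3) with $\alpha=\log\sigma/\log\rho\in(0,1)$.

**The continuous representative.** Return to the original variables. Discard a null set so that, on every cylinder with rational vertex and radius, the oscillation of $u$ equals its essential oscillation. The remaining points are dense, because balls have positive measure.

Fix a compact subset of $\Omega\times I$ and a small $R$. The last factor in (3) is bounded uniformly over all vertices near this compact set. Let $(x,t)$ and $(y,t')$ be remaining points near it, with $D=|x-y|+|t-t'|^{1/p}$ small and positive. They lie in a common rational cylinder of radius at most $2D$. By (3), $|u(x,t)-u(y,t')|\le C'D^\alpha$, with $C'$ independent of the two points. Thus $u$ extends from the remaining points to a locally Hölder continuous function on $\Omega\times I$. ∎

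**Remark.** The proof of (3) uses (D), (P) and (S) only on balls contained in $B(x_0,R)$. The derivation of (S) from (D) and (P) is also local. So local Hölder continuity still holds if (D) and (P) are assumed only for balls in $\Omega$.
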